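\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\Nm}{\mathcal{N}^-}
\newcommand{\Np}{\mathcal{N}^+}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Her}{\mathfrak{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Conservative Realization of Multiparametric Scattering Systems:
A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
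We give a short proof of Kalyuzhniy's theorem that the transfer functions
of multiparametric conservative scattering systems are exactly the
operator-valued functions of the generalized Schur (Schur--Agler) class
that vanish at the origin. Agler's theorem is not assumed. A single
application of the algebraic Hahn--Banach theorem to finite matrices
produces the inner product of the state space, and the system operators
come from the backward shifts. No closed cone, compactness argument or
factorization of holomorphic kernels is needed.
\begin{description}
\item[Keywords:] \emph{Conservative realizations, generalized Schur class,
storage functions, Hahn--Banach theorem}
\item[AMS Subject Classification:] 93C35, 93B15, 47A48, 47A13.
\end{description}
\end{abstract}

\setcounter{section}{-1}
\section{Introduction and preliminaries}

This paper gives a new proof of the main theorem of D.~S.~Kalyuzhniy's
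paper \cite{Ka}, for any number of variables and arbitrary separable input
and output spaces. We first recall the notions involved, and then compare
the proof with the earlier ones.

Hilbert spaces are complex and separable, inner products are linear in the
first argument, and $[\mathcal H_1,\mathcal H_2]$ is the space of bounded
operators from $\mathcal H_1$ to $\mathcal H_2$. We write $e_1,\dots,e_N$
for the standard basis of $\mathbb Z^N$ and put $|t|=t_1+\dots+t_N$. A
\emph{multiparametric linear stationary dynamical system} (LSDS) with state
space $\X$, input space $\Nm$ and output space $\Np$ is given by
\begin{equation}\label{eq:sys}
\alpha:\quad
\begin{pmatrix}x(t)\\ \phi^+(t)\end{pmatrix}
=\sum_{k=1}^N G_k\begin{pmatrix}x(t-e_k)\\ \phi^-(t-e_k)\end{pmatrix}
\qquad(t\in\mathbb Z^N,\ |t|>0),
\end{equation}
where
\[
G_k=\begin{pmatrix}A_k&B_k\\ C_k&D_k\end{pmatrix}
\in[\X\oplus\Nm,\X\oplus\Np].
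\]
Put $z\bG=\sum_k z_kG_k$, and define $z\bA,z\bB,z\bC,z\bD$ likewise. The
system is a \emph{conservative scattering LSDS} if $\zeta\bG$ is unitary for
every $\zeta\in\mathbb T^N$. Its \emph{transfer function} is
\begin{equation}\label{eq:tf}
\theta_\alpha(z)=z\bD+z\bC\,(I-z\bA)^{-1}z\bB .
\end{equation}

A holomorphic function $\theta(z)=\sum_{t\in\mathbb Z_+^N}\theta_tz^t$ from
$\mathbb D^N$ to $[\Nm,\Np]$ belongs to the \emph{generalized Schur class}
$S_N(\Nm,\Np)$ if
\begin{equation}\label{eq:vN}
\|\theta(r\bT)\|\le1,\qquad\text{where }\
\theta(r\bT):=\sum_t\theta_t\otimes(r\bT)^t,
\end{equation}
for all $0<r<1$ and all tuples $\bT=(T_1,\dots,T_N)$ of commuting
contractions on a Hilbert space. The series converges absolutely by the
Cauchy estimates. The functions of this class with $\theta(0)=0$ form
$S_N^0(\Nm,\Np)$. The theorem of \cite{Ka} identifies $S_N^0(\Nm,\Np)$ with
the set of transfer functions of conservative scattering LSDSs.

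The proof in \cite{Ka} starts from J.~Agler's theorem \cite{Ag}, which
provides holomorphic operator-valued functions $F_k$ such that
\begin{equation}\label{eq:agler}
I-\theta(\lambda)^*\theta(z)
=\sum_{k=1}^N(1-\bar\lambda_kz_k)F_k(\lambda)^*F_k(z).
\end{equation}
One may instead start from Agler's unitary realization in Roesser form
\cite{Ag,BT} and convert it to the form \eqref{eq:sys}; see \cite{BSV} for
the relation between these models. On either route most of the work lies in
\eqref{eq:agler}, of which several proofs are known. Agler shows that a
cone of kernels is closed, applies a separation theorem, and factors the
resulting kernels. Lata, Mittal and Paulsen \cite{LMP} treat matrix-valued
functions by means of the Blecher--Ruan--Sinclair theorem, Fej\'er means and
Montel's theorem. The closest arguments to ours are two recent ones for
scalar functions. Knese \cite{Kn} uses the coefficient form of
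\eqref{eq:agler} from \cite{EPP}. He proves that a truncated cone is closed,
separates, interpolates by rational inner functions, and concludes with a
normal families argument. Hartz and Wang \cite{HW} separate in the trace
class of the Hardy space and then pass to a limit of decompositions.

In a separation argument the Hahn--Banach functional serves only to reach a
contradiction, and the decomposition has to be recovered from the closure
of a cone. We exchange the two sides of the duality, so that \emph{the
functional itself is the decomposition}. It is defined on matrices with
finitely many nonzero entries. Hence no topology has to be chosen, nothing
has to be proved closed, and there is no sequence of approximate
decompositions. Its positivity makes it an inner product, so there is
nothing to factor. The rest of the construction uses only polynomials and
formal series, so neither convergence nor holomorphy of any $F_k$ has to be
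checked. Infinite-dimensional spaces $\mathcal N^\pm$ require no additional
step.

The use of the duality in this direction is the contribution of the paper.
The other ingredients have the following sources. Obtaining commuting
contractions from a positive form is Agler's idea, and Lemma~\ref{lem:pos}
is an operator-valued version of a step in \cite{Kn} (compare also
\cite{HW}). The sublinear functional in Proposition~\ref{prop:storage} is of
the kind used to prove M.~Riesz's extension theorem \cite{Ri}. Reading an
identity of Gram matrices as an isometry is the ``lurking isometry'' device
\cite{Ag,BT}. The splitting of $\Nm$ from the auxiliary space, the
enlargement of that space, and the formula $G_k=UP_k$ follow \cite{Ka}.

Apart from elementary Hilbert space theory, we use only the Hahn--Banach
theorem in the following form \cite[Theorem~3.2]{Ru}: \emph{if $\pi$ is a
real-valued, subadditive, positively homogeneous function on a real vector
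space, then some linear functional $\ell$ on that space satisfies
$\ell\le\pi$.}

In Section~\ref{sec:storage} we derive an energy identity from
\eqref{eq:vN}. In Section~\ref{sec:class} we state and prove the
realization theorem.

\section{Storage forms of a generalized Schur function}\label{sec:storage}

\subsection{Polynomials and finite matrices}

Fix $\theta\in S_N(\Nm,\Np)$ and an orthonormal basis $u_1,u_2,\dots$ of
$\Nm$, finite or infinite. Let $\E$ be the algebraic span of this basis, and
let $\V$ be the space of polynomials $p=\sum_tp_tz^t$ with coefficients in
$\E$. The monomials $z^tu_i$ form an at most countable algebraic basis of
$\V$. We declare it orthonormal and identify $p$ with its column of
coordinates. Let $S_k$ be multiplication by $z_k$. Its adjoint is the
backward shift, $(S_k^*p)_t=p_{t+e_k}$. Put
\[
\Theta p:=\sum_t\theta_tp_t\in\Np\qquad(p\in\V).
\]
One may think of $p_t$ as the input supplied at the moment $-t$. Then
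$\Theta p$ is the output at the moment $0$, and $S_k^*p$ is the input
history as seen from the moment $-e_k$.

Let $\Her$ be the real vector space of Hermitian matrices, indexed by the
basis of $\V$, that have only finitely many nonzero entries. We order it by
positive semidefiniteness. It contains $pp^*$ for $p\in\V$ and is invariant
under $\rho\mapsto S_k^*\rho S_k$. Let $\Phi$ be the Hermitian matrix, in
general infinite, defined by
\[
q^*\Phi p=\ip{p_0}{q_0}-\ip{\Theta p}{\Theta q}\qquad(p,q\in\V).
\]
For $\rho\in\Her$ put $\Lambda(\rho):=\operatorname{tr}(\Phi\rho)$, which is
a finite sum. Then $\Lambda$ is a real linear functional, and
$\Lambda(pp^*)=\|p_0\|^2-\|\Theta p\|^2$.

\begin{lem}\label{lem:pos}
If $\rho\in\Her$ and $\rho\ge S_k^*\rho S_k$ for all $k$, then
$\Lambda(\rho)\ge0$.
\end{lem}

\begin{proof}
Iteration gives $\rho\ge S_1^{*n}\rho S_1^n$, and the right side is zero for
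large $n$. So $\rho\ge0$. We may assume $\rho\ne0$ and write
$\rho=\sum_{j=1}^mp^{(j)}p^{(j)*}$ with linearly independent
$p^{(j)}\in\V$. The conjugate-linear map
\[
R:\V\to\mathbb C^m,\qquad Rv:=\bigl(\ip{p^{(j)}}{v}\bigr)_{j=1}^m,
\]
is onto, and $\|Rv\|^2=v^*\rho v$. The hypothesis says that
$\|RS_kv\|\le\|Rv\|$. Hence $T_kRv:=RS_kv$ defines linear contractions $T_k$
on $\mathbb C^m$. They commute because the $S_k$ do, and
$\bT^tRv=R(z^tv)$. In particular $\bT^t=0$ when $|t|$ exceeds the degrees of
all $p^{(j)}$. Thus $\theta(\bT)$ is a finite sum, and $r\to1$ in
\eqref{eq:vN} gives $\|\theta(\bT)\|\le1$.

Let $h_t:=(p^{(j)}_t)_{j=1}^m\in\Nm\otimes\mathbb C^m$. For $u\in\E$, the
equality $R(z^tu)=\bT^tRu$ reads
$\ip{p^{(i)}_t}{u}=\sum_j(\bT^t)_{ij}\ip{p^{(j)}_0}{u}$. This means that
$h_t=(I\otimes\bT^t)h_0$. Therefore
$\theta(\bT)h_0=\sum_t(\theta_t\otimes I)h_t=(\Theta p^{(j)})_{j=1}^m$, and
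\[
\Lambda(\rho)=\|h_0\|^2-\|\theta(\bT)h_0\|^2\ge0.\qedhere
\]
\end{proof}

\subsection{The energy identity}

The forms in the next proposition play the part of Willems' storage
functions \cite{Wi}, one for each direction of time.

\begin{prop}\label{prop:storage}
There are positive semidefinite sesquilinear forms $\ip{\cdot}{\cdot}_k$ on
$\V$, $k=1,\dots,N$, such that for all $p,q\in\V$
\begin{equation}\label{eq:energy}
\sum_{k=1}^N\bigl(\ip{p}{q}_k-\ip{S_k^*p}{S_k^*q}_k\bigr)
=\ip{p_0}{q_0}-\ip{\Theta p}{\Theta q}.
\end{equation}
\end{prop}

\begin{proof}
Say that $\rho\in\Her$ \emph{dominates}
$\sigma=(\sigma_1,\dots,\sigma_N)\in\Her^N$ if
$\rho-S_k^*\rho S_k\ge\sigma_k$ for all $k$, and put
\[
\pi(\sigma):=\inf\{\Lambda(\rho):\rho\text{ dominates }\sigma\}.
\]

Every $\sigma$ is dominated. Indeed, fix $n$ and let $Q_j\in\Her$ be the
projector onto the span of the $z^tu_i$ with $|t|\le j$ and $i\le n$, so
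that $Q_{-1}=0$. Then $S_k^*Q_jS_k=Q_{j-1}$. Hence
$\rho=c(Q_0+\dots+Q_n)$ satisfies $\rho-S_k^*\rho S_k=cQ_n$ for all $k$,
and $cQ_n\ge\sigma_k$ when $n$ and $c$ are large.

Choose $\rho'$ dominating $-\sigma$. If $\rho$ dominates $\sigma$, then
$\Lambda(\rho+\rho')\ge0$ by Lemma~\ref{lem:pos}. So
$\pi(\sigma)\ge-\Lambda(\rho')$, and $\pi$ is real-valued. Since domination
is preserved by sums and positive multiples, $\pi$ is subadditive and
positively homogeneous. The Hahn--Banach theorem gives a linear functional
$\ell(\sigma)=\sum_k\ell_k(\sigma_k)$ on $\Her^N$ with $\ell\le\pi$.

If all $\sigma_k\ge0$, then $0$ dominates $-\sigma$, so
$\ell(-\sigma)\le0$. Thus each $\ell_k$ is nonnegative on positive
semidefinite matrices. Next, any $\rho$ dominates
$(\rho-S_k^*\rho S_k)_{k=1}^N$, so
\[
\sum_k\ell_k(\rho-S_k^*\rho S_k)\le\Lambda(\rho).
\]
Replacing $\rho$ by $-\rho$ shows that equality holds. Extend $\ell_k$ and
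$\Lambda$ complex-linearly to $\Her+i\Her$, define
$\ip{p}{q}_k:=\ell_k(pq^*)$, and take $\rho=pq^*$. This gives
\eqref{eq:energy}.
\end{proof}

\section{Transfer functions of conservative scattering systems}
\label{sec:class}

\begin{thm}[Kalyuzhniy \cite{Ka}]\label{thm:main}
Let $\theta:\mathbb D^N\to[\Nm,\Np]$ be holomorphic. Then
$\theta\in S_N^0(\Nm,\Np)$ if and only if $\theta=\theta_\alpha$ for some
conservative scattering LSDS $\alpha$.
\end{thm}

\begin{proof}
Let $\alpha$ be conservative. Comparing Fourier coefficients in
$(\zeta\bG)^*(\zeta\bG)=I$ gives $\sum_kG_k^*G_k=I$ and $G_j^*G_k=0$ for
$j\ne k$. For commuting contractions $T_k$ and $0<r<1$, the operator
\[
L=\begin{pmatrix}a&b\\c&d\end{pmatrix}:=r\sum_kG_k\otimes T_k
\]
therefore satisfies $L^*L=r^2\sum_kG_k^*G_k\otimes T_k^*T_k\le r^2I$. In
particular $\|a\|<1$. Scalar $T_k$ show that $\|z\bA\|<1$ on $\mathbb D^N$,
so $\theta_\alpha$ is holomorphic there, and clearly $\theta_\alpha(0)=0$.
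Substituting $r\bT$ into the homogeneous terms $z\bD$ and
$z\bC(z\bA)^nz\bB$ of \eqref{eq:tf} gives
$\theta_\alpha(r\bT)=d+c(I-a)^{-1}b$. For any vector $h$ and
$y=(I-a)^{-1}bh$ we have $L(y\oplus h)=y\oplus\theta_\alpha(r\bT)h$, whence
$\|\theta_\alpha(r\bT)h\|\le\|h\|$. Thus $\theta_\alpha\in S_N^0(\Nm,\Np)$.

Conversely, let $\theta\in S_N^0(\Nm,\Np)$, and take the forms of
Proposition~\ref{prop:storage}.

\emph{The state space.} Let $\M_k$ be the completion of $\V$, modulo null
vectors, with respect to $\ip{\cdot}{\cdot}_k$. It is separable because $\V$
has an at most countable basis. Put
\[
\M:=(\ell^2\oplus\M_1)\oplus\M_2\oplus\dots\oplus\M_N,
\]
and let $P_1,\dots,P_N$ be the projectors onto these $N$ summands. For
$p\in\V$, let $\xi p\in\M$ have component $0$ in $\ell^2$ and the class of
$p$ as its component in each $\M_k$. Put $\eta p:=\sum_kP_k\,\xi S_k^*p$.
Then \eqref{eq:energy} becomes
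\begin{equation}\label{eq:gram}
\ip{\xi p}{\xi q}+\ip{\Theta p}{\Theta q}
=\ip{\eta p}{\eta q}+\ip{p_0}{q_0}.
\end{equation}
If $q=u\in\E$ is a constant, then $\eta u=0$ and $\Theta u=\theta(0)u=0$,
so
\begin{equation}\label{eq:const}
\ip{\xi p}{\xi u}=\ip{p_0}{u}\qquad(p\in\V,\ u\in\E).
\end{equation}
In particular $u\mapsto\xi u$ extends to an isometry of $\Nm$ into $\M$. We
identify $\Nm$ with its image and set $\X:=\M\ominus\Nm$. By
\eqref{eq:const},
\[
\xi p=x(p)\oplus p_0\in\X\oplus\Nm ,
\]
where $x:\V\to\X$ is linear.

\emph{The system.} With $q=p$, \eqref{eq:gram} now says that
$\|\eta p\|^2=\|x(p)\|^2+\|\Theta p\|^2$. So
$\eta p\mapsto x(p)\oplus\Theta p$ is a well-defined isometry from
$\eta\V\subset\M$ into $\X\oplus\Np$. The summand $\ell^2$ lies in $\X$ and
is orthogonal to all $\eta p$ and all $x(p)$. Hence the orthogonal
complements of the domain and of the range are both separable and
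infinite-dimensional, and the isometry extends to a unitary operator
\[
U:\ \M=\X\oplus\Nm\to\X\oplus\Np .
\]
Let $\alpha$ be the system with $G_k:=UP_k$. It is conservative, since
$\zeta\bG=U\sum_k\zeta_kP_k$ is unitary for $\zeta\in\mathbb T^N$.

\emph{The transfer function.} By construction,
\[
x(p)\oplus\Theta p=U\eta p=\sum_kG_k\,\xi S_k^*p\qquad(p\in\V).
\]
Fix $u\in\E$, take $p=z^tu$, and write $x_t:=x(z^tu)$. Since $S_k^*p$ is
$z^{t-e_k}u$ if $t_k\ge1$ and is zero otherwise,
\[
x_t\oplus\theta_tu
=\sum_{k:\,t_k\ge1}G_k\bigl(x_{t-e_k}\oplus\delta_{t,e_k}u\bigr)
\qquad(t\in\mathbb Z_+^N),
\]
where $\delta$ is the Kronecker symbol. For the formal series
$\widehat x=\sum_tx_tz^t$ these equalities mean that
\[
\widehat x=z\bA\,\widehat x+z\bB u,\qquad
\theta(z)u=z\bC\,\widehat x+z\bD u .
\]
The formal series $I-z\bA$ has the inverse $\sum_n(z\bA)^n$. Eliminating
$\widehat x$, we find that $\theta(z)u$ and $\theta_\alpha(z)u$ have the
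same Maclaurin coefficients. Both functions are holomorphic on
$\mathbb D^N$, and $\E$ is dense in $\Nm$. Hence $\theta=\theta_\alpha$.
\end{proof}

\begin{rem}
The realization can be made closely connected, as in \cite{Ka}. Let $\X_1$
be the smallest closed subspace of $\X$ that contains the ranges of all
$B_k$ and $C_k^*$ and reduces all $A_k$. Then $\zeta\bG$ is the direct sum
of an operator on $\X\ominus\X_1$ and an operator from $\X_1\oplus\Nm$ to
$\X_1\oplus\Np$. The second summand is unitary for every
$\zeta\in\mathbb T^N$, and the system it defines has the same transfer
function.
\end{rem}

\begin{rem}
The hypothesis \eqref{eq:vN} entered the construction only through
Lemma~\ref{lem:pos}, where the $T_k$ are nilpotent matrices. So commuting
nilpotent contractive matrices suffice to test membership in
$S_N^0(\Nm,\Np)$. For scalar functions this is known: Knese \cite{Kn} proves
it and credits earlier proofs to B.~Cole and M.~Hartz.
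\end{rem}

\begin{example}
Let $\theta(z)=z_1z_2$, so that $\Theta p=p_{11}$. The forms with
$\ip{p}{p}_1=|p_{01}|^2$ and $\ip{p}{p}_2=|p_{00}|^2$ satisfy
\eqref{eq:energy}. Here the summand $\ell^2$ can be omitted. We have
$\xi p=(p_{01},p_{00})$, $x(p)=p_{01}$ and $\eta p=(p_{11},p_{01})$. Thus
$U$ interchanges the two coordinates, and
\[
z\bG=\begin{pmatrix}0&z_2\\ z_1&0\end{pmatrix}.
\]
This is the realization with one-dimensional state space given in
\cite{Ka}.
\end{example}

\end{document}
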